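\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.05in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\calM}{{\mathcal M}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Sharp Virtual Linearity for KPP Reactions]
{Sharp Virtual Linearity for \\ KPP Reaction-Diffusion Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zlato\v s showed that when the advection is below an explicit threshold, solutions to KPP reaction-advection-diffusion equations can be recovered, up to time shifts $\delta t$ and $t^\delta$, from solutions with a template reaction and initial data supported in unit cubes. We prove that this virtual linearity holds for all KPP reactions with a given linearization if and only if the linearized equation has a positive local growth rate, or equivalently, if and only if the hair-trigger effect holds uniformly. We also find the optimal time shifts, including their leading constants. They are logarithmic for smooth reactions. Finally, we answer the question whether spatial shifts can compensate for larger advections. They can for incompressible flows of any amplitude, but for general flows they fail already at the threshold.
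\end{abstract}

\maketitle

\section{Introduction and Main Results} \label{S1}

The subject of this paper is the equation
\begin{equation}\label{1.1}
u_t=\calL u+f(t,x,u)
\end{equation}
on $\bbR^+\times\bbR^d$, where
\begin{equation}\label{1.2}
\calL u:=\sum_{i,j=1}^d A_{ij}(t,x)u_{x_ix_j}+\sum_{i=1}^d b_i(t,x)u_{x_i}.
\end{equation}
Throughout, $A$ is a bounded symmetric matrix with $A\ge\lambda I$ for some $\lambda>0$, and $b$ is a bounded vector. Solutions take values in $[0,1]$ and describe invasion of the unstable state $0$ by the stable state $1$. The reactions we consider go back to Fisher \cite{Fis} and to Kolmogorov, Petrovskii, and Piskunov \cite{KPP}.

\begin{definition}\label{D.1.1}
Let $f:\bbR^+\times\bbR^d\times[0,1]\to\bbR$ be measurable, and Lipschitz in $u$ uniformly in $(t,x)$. Assume that it vanishes at $u=0,1$ and that $\inf_{t,x}f(t,x,u)>0$ for each $u\in(0,1)$. We call $f$ a {\it KPP reaction} with {\it linearization} $a:=f_u(\cdot,\cdot,0)$ and {\it modulus} $\psi$ if $\beta:=\inf a>0$ and
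\[
f(t,x,u)\le a(t,x)u \quad\text{for $u\in[0,1]$},\qquad f(t,x,u)\ge (a(t,x)-\psi(u))u\quad\text{for $u\in[0,\tfrac12]$}.
\]
Here $\psi$ is continuous and non-decreasing on $[0,\frac12]$, and vanishes only at $0$.
\end{definition}

This includes all KPP reactions in the sense of \cite{Zla}. As in that paper, we work with strong solutions and rely on well-posedness and the comparison principle. These are classical when $A$ is uniformly H\"older continuous, which the reader may assume. The regularity of $A$ enters our constants only in Theorem \ref{T.1.5}(ii).

\subsection{The Criterion and the Optimal Time Shifts}

Let $g(u):=\min\{u,1-u\}$, define the template reaction $f'(t,x,u):=a(t,x)g(u)$, and let $C_n:=n+(0,1)^d$ for $n\in\bbZ^d$. Given a solution $u$ to \eqref{1.1}, we always denote by $u_n'$ the solution to \eqref{1.1} with $f'$ in place of $f$ and with $u_n'(0,\cdot)=u(0,\cdot)\chi_{C_n}$. Zlato\v s \cite{Zla} proved that if
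\begin{equation}\label{1.3}
\|b\|_{L^\infty}^2<4\lambda\beta,
\end{equation}
then for each $\delta\in(0,\frac12]$, with $\sigma(t):=t^\delta$ and some $\phi$ such that $\lim_{t\to\infty}\phi(t)=0$, all solutions satisfy
\begin{equation}\label{1.4}
\sup_{n}u_n'(t-\delta t,x)-\phi(t)\le u(t,x)\le \sup_n u_n'(t+\sigma(t),x)+\phi(t)
\end{equation}
on $\bbR^+\times\bbR^d$. So to leading order, only the linearization of $f$ matters and different parts of the initial datum do not interact. This principle is a key tool in the homogenization results of \cite{ZZ,Zla2}. His estimate is also {\it uniform in the initial time}: it holds with the same $\phi$ for all the translates $(A,b,f)(t_0+\cdot,\cdot)$ with $t_0\ge0$. We single out a weak form of this conclusion.

\begin{definition}\label{D.1.2}
Equation \eqref{1.1} is {\it virtually linear} if \eqref{1.4} holds for all solutions, uniformly in the initial time, with some $\delta\in(0,1)$ and some $\sigma,\phi:\bbR^+\to\bbR^+$ such that $\lim_{t\to\infty}\phi(t)=0$.
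\end{definition}

The constant $4$ in \eqref{1.3} cannot be increased \cite{Zla}, but this does not tell us which media are virtually linear. The answer involves the linearized equation
\begin{equation}\label{1.5}
v_t=\calL v+a(t,x)v.
\end{equation}
Let $v^R_{t_0,x}$ solve \eqref{1.5} with $v^R_{t_0,x}(t_0,\cdot)=\chi_{B_R(x)}$, and define the {\it local growth rate} $\kappa$ by
\[
\Gamma_R(T):=\inf_{t_0\ge0,\ x\in\bbR^d}v^R_{t_0,x}(t_0+T,x),\qquad \kappa:=\limsup_{T\to\infty}\frac{\ln\Gamma_1(T)}T .
\]
We say that \eqref{1.1} has the {\it uniform hair-trigger effect} if for each $\eta\in(0,1)$, the solutions with $u(t_0,\cdot)=\eta\chi_{B_1(x)}$ satisfy $u(t_0+t,x)\to1$ as $t\to\infty$, uniformly in $t_0\ge0$ and $x\in\bbR^d$. This effect goes back to \cite{AW}, and sufficient conditions for spreading in general heterogeneous media can be found in \cite{BHN,BN}.

The effect of the non-linearity of $f$ will be measured by the solution of
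\begin{equation}\label{1.6}
\ell'(t)=\psi\big(e^{-\ell(t)}\big),\qquad \ell(0)=\ln2 .
\end{equation}
This function is increasing, concave, unbounded, and $o(t)$. We can now state our main result.

\begin{theorem}\label{T.1.3}
Let $\calL$ be from \eqref{1.2} and let $a$ be bounded and measurable, with $\inf a>0$. Then the following are equivalent.
\begin{itemize}
\item[(a)] $\kappa>0$.
\item[(b)] \eqref{1.1} has the uniform hair-trigger effect for some (equivalently, every) KPP reaction with linearization $a$.
\item[(c)] \eqref{1.1} is virtually linear for every KPP reaction with linearization $a$.
\item[(d)] \eqref{1.1} is virtually linear for the reaction $a(t,x)u(1-u)$.
\end{itemize}
Assume that they hold, and let $f$ be a KPP reaction with linearization $a$ and modulus $\psi$. Then for each $\delta>0$ there is $\phi$ with $\lim_{t\to\infty}\phi(t)=0$ such that all solutions to \eqref{1.1} satisfy
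\begin{equation}\label{1.7}
\sup_n u_n'(t-r,x)-\phi(t)\le u(t,x)\le\sup_n u_n'(t+s,x)+\phi(t),
\end{equation}
uniformly in the initial time, whenever $(t,x)\in[1,\infty)\times\bbR^d$ and
\begin{equation}\label{1.8}
\frac{1+\delta}\kappa\,\ell(t)\le r\le t-1,\qquad s\ge\frac{d+\delta}\kappa\,\ln t .
\end{equation}
\end{theorem}

{\it Remarks.} 1. We show at the end of Section \ref{S2} that
\begin{equation}\label{1.9}
\kappa\ge\inf_{t,x}\left(a-\tfrac14\, b\cdot A^{-1}b\right)\ge\beta-\frac{\|b\|_{L^\infty}^2}{4\lambda}.
\end{equation}
Hence \eqref{1.3} implies (a), and the theorem contains the result recalled above.
\smallskip

2. Condition (a) also admits arbitrarily strong flows. For instance, let $A=I$ and $b_j=\sum_i\partial_{x_i}\Psi_{ij}$ with a bounded antisymmetric $\Psi$, as is the case for cellular flows. Then $\calL$ is a divergence form operator with bounded coefficients and no lower order terms. Aronson's Gaussian lower bound \cite{Aro} now gives $\Gamma_1(T)\ge cT^{-d/2}e^{\beta T}$ for $T\ge1$, so $\kappa\ge\beta$.
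\smallskip

3. If $\psi(u)=Cu^\alpha$, then $\ell(t)=\frac1\alpha\ln t+O(1)$, so both shifts are logarithmic for smooth reactions. If $\psi(u)=C|\ln u|^{-p}$, then $\ell(t)$ is of order $t^{1/(1+p)}$.
\smallskip

4. Under an additional monotonicity hypothesis on $\frac fu$, one may use in \eqref{1.4} the solutions $u_n$ with reaction $f$ in place of $u_n'$ \cite{Zla}. The same is true for \eqref{1.7}, and one can then take $r=0$. Indeed, that hypothesis gives $\sup_n u_n\le u\le C\sum_nu_n$ (see the proof of \cite[Theorem 2.1]{Zla}), which replaces Lemma \ref{L.2.1} below.
\smallskip

5. Our proof of (d)$\Rightarrow$(a) uses that the logistic reaction is strictly smaller than $f'$. We do not know whether virtual linearity for the single reaction $f=f'$ implies (a).
\smallskip

The proof of \eqref{1.7} refines the scheme from \cite{Zla}, in which exponential growth makes up for the loss caused by passing to a single cube and changing the reaction. The next result shows that neither constant in \eqref{1.8} can be lowered in general.

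\begin{theorem}\label{T.1.4}
Let $\delta\in(0,1)$.

(i) Let $d\ge1$, $\calL=\Delta$, and $f=g$ (so $\kappa=\beta=1$), and let $K>0$. There is $\theta>0$ such that for each large $t$, some solution to \eqref{1.1} satisfies $u(t,0)\ge\theta$ while
\[
\sup_nu_n'(t+s,y)\le t^{-\delta/2}\qquad\text{whenever $0\le s\le(d-\delta)\ln t$ and $|y|\le Ks$.}
\]

(ii) Let $d=1$ and $\calL=\partial_{xx}$. Let $\psi\le\frac12$ be a modulus such that $u\psi(u)$ is Lipschitz and $\psi(u)\ge u^\alpha$ for some $\alpha>0$ and all small $u$. There are $\theta>0$ and a KPP reaction with modulus $\psi$ and $\kappa=1$ such that the solution with $u(0,\cdot)=\frac12\chi_{(-1,0)}$ satisfies
\[
\sup_x\left[u_{-1}'(t-r,x)-u(t,x)\right]\ge\theta\qquad\text{whenever $t$ is large and $0\le r\le(1-\delta)\ell(t)$.}
\]
\end{theorem}

Logarithmic lags are well known in homogeneous media. See \cite{Bra,Gar} for front-like and localized initial data, and \cite{HR} for characteristic functions of general sets. For homogeneous reactions with $\psi(u)=C|\ln u|^{-p}$ and $p\in(0,2)$, the front delay is of order $t^{(2-p)/(2+p)}$ \cite{BH}, which is smaller than $\ell(t)$. To obtain the full loss in (ii), we use a fast moving favorable patch that is exactly critical in its own frame. The influence of such patches on spreading speeds was studied in \cite{HS,GGM}.

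\subsection{Large Advections and Spatial Shifts}

When $\kappa\le0$, the flow may simply be carrying the solution away. It was therefore suggested in \cite{Zla} that a version of \eqref{1.4} might hold under a larger bound on $b$ than \eqref{1.3}, with the $u_n'$ evaluated at other points than $x$. Our last result decides this. We call $\calL$ {\it incompressible} if
\[
\calL u=\nabla\cdot(A\nabla u)+V\cdot\nabla u,
\]
with $A$ uniformly Lipschitz in $x$ and $V$ bounded and divergence-free.

\begin{theorem}\label{T.1.5}
Let $\calL$ be from \eqref{1.2} and let $f$ be a KPP reaction with modulus $\psi$. There is $K>0$, and for each $\delta>0$ there is $\phi$ with $\lim_{t\to\infty}\phi(t)=0$, such that (i) and (ii) hold for all solutions to \eqref{1.1} and all $(t,x)\in[1,\infty)\times\bbR^d$, uniformly in the initial time.

(i) If $\frac{1+\delta}\beta\ell(t)\le r\le t-1$, then
\[
\inf_{|y-x|\le Kr}\,\sup_nu_n'(t-r,y)-\phi(t)\le u(t,x).
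\]

(ii) If $\calL$ is incompressible and $s\ge\frac{d+\delta}\beta\ln t$, then
\[
u(t,x)\le\sup_{|y-x|\le Ks}\,\sup_nu_n'(t+s,y)+\phi(t).
\]

(iii) In each dimension there are $\calL$ and $f$ with smooth $(A,b,a)$ and $\|b\|_{L^\infty}^2=4\lambda\beta$, and a stationary solution $u$ with $u(t,0)=\frac12$, such that $\sup_n\|u_n'(t,\cdot)\|_{L^\infty}\le t^{-d/2}$ for all $t>0$.
\end{theorem}

{\it Remarks.} 1. There is no restriction on the size of $b$ in (i) and (ii). The points $y$ that realize these estimates may depend on the solution.
\smallskip

2. The constant $\frac d\beta$ in (ii) is optimal by Theorem \ref{T.1.4}(i).
\smallskip

3. By (iii), the upper bound in \eqref{1.4} fails for general flows as soon as equality is allowed in \eqref{1.3}, no matter at which points and at which large times the $u_n'$ are evaluated.
\smallskip

The example in (iii) is explicit. Let $\calL:=\Delta+2\tanh (x_1)\,\partial_{x_1}$ and $f=f'=g$, so that $\lambda=\beta=1$ and $\|b\|_{L^\infty}=2$. For $U(x):=\frac12\sech x_1$ and any function $z$, direct computation gives
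\[
(\calL+1)(Uz)=U\Delta z .
\]
Since $g(u)=u$ on $[0,\frac12]$, it follows that $u:=U$ is a stationary solution and that
\[
u_n'(t,\cdot)=U\,e^{t\Delta}\chi_{C_n}\le(4\pi t)^{-d/2}.
\]
This proves (iii). We prove Theorem \ref{T.1.3} in Section \ref{S2}, the rest of Theorem \ref{T.1.5} in Section \ref{S3}, and Theorem \ref{T.1.4} in Section \ref{S4}.

\section{The Criterion and the Time Shifts}\label{S2}

Let $\Lambda\ge1$ be an upper bound for $\|A\|_{L^\infty}$, $\|b\|_{L^\infty}$, $\lambda^{-1}$, and the Lipschitz constants in $u$ of $f$ and $f'$ (so $a\le\Lambda$). Let $f_0(u):=\inf_{t,x}\min\{f,f'\}$, which is Lipschitz and positive on $(0,1)$. Note that $f'$ is also a KPP reaction with modulus $\psi$. Positive constants $c,C$ may change from line to line, but no constant will depend on the solution, the initial time, or the spatial location.

We need two results of Krylov and Safonov \cite{KS} (see also \cite[Chapter 7]{Lie}). First, solutions to \eqref{1.1} on $\bbR^+\times\bbR^d$ are uniformly H\"older continuous on $[\frac12,\infty)\times\bbR^d$. Second, for each $R\ge1$ there is $\mu_R\in(0,1)$ with the following property. If $v\ge0$ solves $v_t=\calL v+qv$ on $(t-1,\infty)\times\bbR^d$ and $|q|\le\Lambda$, then
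\begin{equation}\label{2.1}
v(t+s,y)\ge\mu_R\,v(t,x)\qquad\text{whenever $s\in[1,R]$ and $|y-x|\le R$.}
\end{equation}
This applies to both $u$ and $1-u$ when $u$ solves \eqref{1.1}.

We also need some barriers. Let $\langle y\rangle:=\sqrt{1+|y|^2}$, and fix $c_0\ge1$ such that the functions $e^{c_0t\pm\langle y-x\rangle}$ of $(t,y)$ are supersolutions to $v_t=\calL v+\Lambda v$ for each $x$. If $v$ solves \eqref{1.5} or \eqref{1.1} with $0\le v(0,\cdot)\le1$, comparison with their multiples yields
\begin{align}
v(t,x)&\le e^{c_0t+1-R}&&\text{if $v(0,\cdot)=0$ on $B_R(x)$,}\label{2.2}\\
v(t,y)&\le e^{c_0t+2-|y-x|}&&\text{if $v(0,\cdot)\le\chi_{B_1(x)}$.}\label{2.3}
\end{align}
Next let $h_\eta$ solve $h_\eta'=f_0(h_\eta)$ with $h_\eta(0)=\eta\in(0,1)$, so that $h_\eta$ increases to $1$. Since $(h_\eta(s)-e^{c_0s+\langle y-x\rangle-R})_+$ is a subsolution to \eqref{1.1}, we have
\begin{equation}\label{2.4}
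u(t+s,x)\ge h_\eta(s)-e^{c_0s+1-R}\qquad\text{if $u(t,\cdot)\ge\eta$ on $B_R(x)$.}
\end{equation}
Finally, with $\rho:=(1-|y-x|^2)_+$ we have $\calL(\rho^2)\ge8\lambda(1-\rho)-C\rho\ge-C\rho^2$ on $B_1(x)$. Hence each non-negative supersolution to $v_t=\calL v$ satisfies
\begin{equation}\label{2.5}
v(t+1,x)\ge c\eta\qquad\text{if $v(t,\cdot)\ge\eta\chi_{B_1(x)}$.}
\end{equation}

Our first lemma sharpens the comparison estimates in the proof of \cite[Theorem 2.1]{Zla}. Subadditivity of this type appeared already in \cite{Uch,Bra}.

\begin{lemma}\label{L.2.1}
If $u$ solves \eqref{1.1}, then for all $(t,x)\in[1,\infty)\times\bbR^d$ we have
\[
e^{-\ell(t)}\sup_nu_n'(t,x)\le u(t,x)\le Ct^d\sup_nu_n'(t,x)+e^{-t}.
\]
\end{lemma}

\begin{proof}
The function $z:=e^{-\ell}u_n'$ satisfies $z\le e^{-\ell}\le\frac12$ and $z(0,\cdot)\le u(0,\cdot)$. By \eqref{1.6},
\[
z_t-\calL z\le\big(a-\psi(e^{-\ell})\big)z\le(a-\psi(z))z\le f(t,x,z).
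\]
Hence $z\le u$, which is the first inequality.

For the second one, fix $(t,x)$ and let $R:=(c_0+1)t+1$. Let $N$ be the set of those $n$ for which $C_n$ meets $B_R(x)$, so that $|N|\le Ct^d$. Let $E$ solve \eqref{1.5} with initial datum $u(0,\cdot)\sum_{n\notin N}\chi_{C_n}$, and let $v:=2\sum_{n\in N}u_n'+E$. The function $k(p):=\min\{1,(2-p)_+/p\}$, with $k(0):=1$, is non-increasing. It satisfies $g(p)=pk(2p)$ and $k(p)=1$ for $p\in[0,1]$. Since $2u_n'\le v$ for $n\in N$, we obtain
\[
v_t-\calL v\ge a\,vk(v)\qquad\text{and}\qquad u_t-\calL u\le a\,uk(u).
\]
As $pk(p)$ is Lipschitz and $v(0,\cdot)\ge u(0,\cdot)$, it follows that $u\le v$. It remains to note that $E(t,x)\le e^{-t}$ by \eqref{2.2}.
\end{proof}

The next lemma shows that small values of solutions grow at essentially the rate $\kappa$.

\begin{lemma}\label{L.2.2}
Let $0<\kappa'<\kappa$ and $\eps\in(0,1)$. There is $M$ such that if $u$ solves \eqref{1.1} (with $f$ or with $f'$), $t\ge1$, and $u(t,x)\ge e^{-L}$, then $u(t+s,x)\ge1-\eps$ for all $s\ge\frac L{\kappa'}+M$.
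\end{lemma}

\begin{proof}
Pick $T>0$ such that $\mu_1\Gamma_1(T)\ge2e^{\kappa'P}$, where $P:=T+1$. Then pick $\theta>0$ with $\theta e^{\Lambda T}\le\frac12$ and $\psi(\theta e^{\Lambda T})T\le\ln2$. Let $t\ge1$ and $\eta:=\min\{u(t,x),\theta\}$. By \eqref{2.1}, $u$ lies above the solution $\tilde u$ with $\tilde u(t+1,\cdot)=\mu_1\eta\chi_{B_1(x)}$. We have $\tilde u\le\theta e^{\Lambda T}$ on the time interval $[t+1,t+P]$, so $\tilde u\ge\frac12\mu_1\eta\,v^1_{t+1,x}$ there. Hence
\[
u(t+P,x)\ge e^{\kappa'P}\min\{u(t,x),\theta\}\qquad\text{for all $(t,x)\in[1,\infty)\times\bbR^d$.}
\]
Let $R\ge P+1$, and write any $s\ge1$ as $s'+jP$ with $s'\in[1,P+1)$ and an integer $j\ge0$. Applying \eqref{2.1} once and the last inequality $j$ times, we obtain
\[
u(t+s,y)\ge\min\left\{e^{\kappa'(s-R)}\mu_R\,u(t,x),\ \theta\right\}\qquad\text{for all $y\in B_R(x)$.}
\]
The right-hand side equals $\theta$ when $s\ge R+(L+|\ln\mu_R|)/\kappa'$. Now choose $s_0$ with $h_\theta(s_0)\ge1-\frac\eps2$, and then $R\ge P+1$ with $e^{c_0s_0+1-R}\le\frac\eps2$. By \eqref{2.4}, the claim holds with $M:=R+|\ln\mu_R|/\kappa'+s_0$.
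\end{proof}

For the converse implications, we will use the following test.

\begin{lemma}\label{L.2.3}
If $\sup_{T>0}\Gamma_R(T)=\infty$ for some $R\ge1$, then $\kappa>0$.
\end{lemma}

\begin{proof}
Pick $T$ with $\mu_R\Gamma_R(T)\ge2$, and let $v:=v^1_{t_0,x}$. By \eqref{2.1}, we have $v(t+1+T,x)\ge2v(t,x)$ for all $t\ge t_0+1$. This and \eqref{2.5} give $\Gamma_1(1+j(T+1))\ge c2^j$ for all integers $j\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.1.3}]
{\it (a) implies \eqref{1.7}.} Pick $\kappa'\in(0,\kappa)$ with $\frac d{\kappa'}<\frac{d+\delta}\kappa$, so that also $\frac1{\kappa'}<\frac{1+\delta}\kappa$. It suffices to show that for each $\eps\in(0,1)$, \eqref{1.7} holds with $\eps$ in place of $\phi(t)$ once $t$ exceeds some $\eps$-dependent time.

The second inequality is trivial if $u(t,x)<\eps$. Otherwise Lemma \ref{L.2.1} gives, for large $t$, some $n$ with $u_n'(t,x)\ge c\eps t^{-d}$. Then Lemma \ref{L.2.2} yields $u_n'(t+s,x)\ge1-\eps$ for all $s\ge\frac d{\kappa'}\ln t+C_\eps$. When $t$ is large, this includes all $s$ from \eqref{1.8}.

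The first inequality is trivial if $\sup_nu_n'(t-r,x)<\eps$. Otherwise Lemma \ref{L.2.1} gives $u(t-r,x)\ge\eps e^{-\ell(t)}$. Then Lemma \ref{L.2.2} yields $u(t,x)\ge1-\eps$, provided $r\ge\frac1{\kappa'}\ell(t)+C_\eps$. Since $\ell(t)\to\infty$, this holds for all $r$ from \eqref{1.8} when $t$ is large.
\smallskip

{\it (a)$\Rightarrow$(c)$\Rightarrow$(d).} Since $\ell(t)=o(t)$, we can take $r=\frac t2$ and $s=t$ in \eqref{1.7} when $t$ is large. This gives (c), and (d) is a special case.
\smallskip

{\it (a)$\Leftrightarrow$(b).} If $\kappa>0$, then \eqref{2.5} and Lemma \ref{L.2.2} give the uniform hair-trigger effect for every KPP reaction with linearization $a$. Conversely, assume it for one such reaction. The solution with $u(t_0,\cdot)=\eta\chi_{B_1(x)}$ lies below $\eta v^1_{t_0,x}$, so $\Gamma_1(T)\ge\frac1{2\eta}$ for large $T$. Since $\eta$ is arbitrary, Lemma \ref{L.2.3} applies.
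\smallskip

{\it (d)$\Rightarrow$(a).} Let $f=au(1-u)$, let $\delta,\sigma,\phi$ be from Definition \ref{D.1.2}, and put $q:=\frac1{1-\delta}>1$. The idea is that the template solution is strictly larger than the logistic one wherever the latter is away from $0$ and $1$, while \eqref{1.4} says that the logistic one catches up later. This forces growth. We take the initial time to be $0$, and all the estimates will be uniform in it.

{\it Step 1.} Let $u$ and $w$ solve \eqref{1.1} with $f$ and $f'$, respectively, and with the same initial datum. We claim that for each $\theta\in(0,\frac12]$ there is $c_\theta>0$ such that
\begin{equation}\label{2.6}
w(t,x)\ge u(t,x)+c_\theta\qquad\text{whenever $t\ge1$ and $u(t,x)\in[\theta,1-\theta]$.}
\end{equation}
Since $g(u)-u(1-u)=g(u)^2$, the function $z:=w-u$ is non-negative and satisfies
\[
z_t-\calL z+\Lambda z\ge\beta g(u)^2 .
\]
By H\"older continuity, there is $\rho=\rho(\theta)\in(0,\frac12]$ such that $g(u)\ge\frac\theta2$ on the cylinder $[t-\rho^2,t]\times B_\rho(x)$. The function $\xi(s,y):=(s-t+\rho^2)(1-\rho^{-2}|y-x|^2)$ vanishes on the parabolic boundary of this cylinder, and satisfies $\xi_s-\calL\xi+\Lambda\xi\le C$ inside it. Hence $z\ge\frac{\beta\theta^2}{4C}\xi$ there, and \eqref{2.6} follows.

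{\it Step 2.} Assume now that the initial datum vanishes outside a single cube $C_n$, so that $\sup_mu_m'=w$. For $\theta\in(0,\frac12]$, pick $T_\theta\ge1$ such that $\phi\le\frac12\min\{\theta,c_{\theta/2}\}$ on $[T_\theta,\infty)$. If $t\ge T_\theta$ and $w(t,x)\ge\theta$, then the first inequality in \eqref{1.4} at time $qt$ gives
\[
u(qt,x)\ge w(t,x)-\phi(qt)\ge\tfrac\theta2 .
\]
So either $w(qt,x)\ge u(qt,x)>1-\frac\theta2$, or \eqref{2.6} applies at $(qt,x)$ with $\frac\theta2$ in place of $\theta$. In both cases,
\begin{equation}\label{2.7}
w(qt,x)\ge\min\left\{w(t,x)+\tfrac12c_{\theta/2},\ \tfrac12\right\}.
\end{equation}
The right-hand side is at least $\theta$, so this estimate can be iterated.

{\it Step 3.} Let $T:=T_{1/2}+\sigma(T_{1/2})$ and fix $x\in\bbR^d$. We have $\phi(T_{1/2})\le\frac14$. The second inequality in \eqref{1.4} for $u\equiv1$ therefore yields $n$ such that the template solution $w$ with $w(0,\cdot)=\chi_{C_n}$ satisfies $w(T,x)\ge\frac12$. By \eqref{2.2}, we have $C_n\subseteq B_R(x)$ for $R:=c_0T+2+\sqrt d$. By \eqref{2.7} with $\theta=\frac12$, we also have $w(q^kT,x)\ge\frac12$ for all integers $k\ge0$.

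Let $\eta\in(0,1)$ and let $w^\eta$ be the template solution with $w^\eta(0,\cdot)=\eta\chi_{C_n}$. Concavity of $g$ gives $w^\eta\ge\eta w$, so $w^\eta(q^kT,x)\ge\frac\eta2$ for all $k$. Choose integers $k,j$ with $q^kT\ge T_{\eta/2}$ and $j\ge1/c_{\eta/4}$. After $j$ applications of \eqref{2.7} to $w^\eta$, with $\theta=\frac\eta2$, we get $w^\eta(q^{k+j}T,x)\ge\frac12$. But $w^\eta\le\eta v^R_{0,x}$, and $R,T,k,j$ depend neither on $x$ nor on the initial time. Thus $\Gamma_R(q^{k+j}T)\ge\frac1{2\eta}$. Since $R$ does not depend on $\eta$ either, Lemma \ref{L.2.3} yields $\kappa>0$.
\end{proof}

\begin{proof}[Proof of \eqref{1.9}]
Let $\kappa_0$ be the infimum in \eqref{1.9}. For large $R$, let $\rho(y):=(1-R^{-2}|y-x|^2)_+$ and $\zeta:=\rho^R$. On $B_R(x)$, the vector $p:=\nabla\zeta/\zeta=-\frac{2(y-x)}{R\rho}$ satisfies $\frac1\rho\le1+\frac{|p|}2$. Hence
\begin{align*}
\frac{\calL\zeta}\zeta&=\left(1-\frac1R\right)p\cdot Ap+b\cdot p-\frac{2\tr A}{R\rho}\\
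&\ge\left(1-\frac CR\right)p\cdot Ap+b\cdot p-\frac CR\ \ge\ -\frac14\,b\cdot A^{-1}b-\frac CR ,
\end{align*}
and $e^{(\kappa_0-C/R)t}\zeta$ is a subsolution to \eqref{1.5}. By \eqref{2.5} and \eqref{2.1}, we have $v^1_{t_0,x}(t_0+2,\cdot)\ge c\mu_R\zeta$. It follows that $\kappa\ge\kappa_0-\frac CR$, and we let $R\to\infty$.
\end{proof}

\section{Large Advections}\label{S3}

For incompressible $\calL$, we replace Lemma \ref{L.2.2} by the following result, which does not locate the point where the solution becomes large. Its proof bounds the total reaction rate from below by the size of the interface. This idea is familiar from the bulk burning rate estimates in \cite{CKOR}, and from isoperimetric arguments for the G-equation \cite{BIN}. The additional issue here is to reach the value $1-\eps$ at a prescribed time.

\begin{lemma}\label{L.3.1}
Let $\calL$ be incompressible, $\beta'\in(0,\beta)$, and $\eps\in(0,\frac12)$. There is $M$ such that if $w$ solves \eqref{1.1} with $f'$ in place of $f$, and $w(t_0,\cdot)=\eta\chi_{B_1(x)}$ with $0<\eta\le\frac12e^{-\Lambda}$, then
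\[
\max_y w(t_0+T,y)\ge1-\eps\qquad\text{for all $T\ge\frac{|\ln\eta|}{\beta'}+M$.}
\]
\end{lemma}

\begin{proof}
We may assume that $t_0=0$, and in Steps 1 and 2 we allow any $\eta\in(0,1)$. Let $m(s):=\int w(s,y)\,dy$. From \eqref{2.3}, $w\le1$, and incompressibility we get
\begin{equation}\label{3.1}
m(s)\le C(1+s)^d,\qquad \beta\int w(1-w)\,dy\le m'=\int a\,g(w)\,dy\le\Lambda m
\end{equation}
(statements about $m'$ hold almost everywhere). Let $\omega_r(y):=c_dr^{-d}e^{-\langle y/r\rangle}$, with $c_d$ such that $\int\omega_r\,dy=1$.

{\it Step 1.} We claim that if $s,r\ge1$ and $\theta>0$, then
\begin{equation}\label{3.2}
\|\omega_r*w(s,\cdot)\|_{L^\infty}\le1-\theta\qquad\Longrightarrow\qquad m'(s+1)\ge\frac{c\theta}r\,m(s+1).
\end{equation}
For $p_0,p_1,p_2\in[0,1]$ we have $p_0(1-p_2)\le p_0(1-p_1)+p_1(1-p_2)$. Given $y,h\in\bbR^d$, let $k:=\lfloor|h|\rfloor+1$ and $y_i:=y+\frac ikh$. Using this inequality repeatedly, and then \eqref{2.1} for $w$ and for $1-w$, we obtain
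\begin{align*}
w(s,y)\big(1-w(s,y+h)\big)&\le\sum_{i=0}^{k-1}w(s,y_i)\big(1-w(s,y_{i+1})\big)\\
&\le\mu_1^{-2}\sum_{i=0}^{k-1}w(s+1,y_i)\big(1-w(s+1,y_i)\big).
\end{align*}
By \eqref{3.1}, the integral of the last expression in $y$ is at most $C(1+|h|)\,m'(s+1)$. Integration against $\omega_r(h)\,dh$ now gives
\[
\int w(s,\cdot)\big(1-\omega_r*w(s,\cdot)\big)\,dy\le Cr\,m'(s+1).
\]
Since $m(s+1)\le e^\Lambda m(s)$, this proves \eqref{3.2}.

{\it Step 2.} Here we fix $\eta$, allow constants to depend on it, and show that $\max_yw(T,y)\ge1-\eps$ for all $T$ larger than some $(\eta,\eps)$-dependent time.

The function $m$ is increasing, so $m\ge\eta|B_1|$. Hence if $C_1$ is large enough, then $r:=C_1m(s+1)^{1/d}$ satisfies $r\ge1$ and $\|\omega_r*w(s,\cdot)\|_{L^\infty}\le c_dr^{-d}m(s)\le\frac12$. Thus \eqref{3.2} gives $m'\ge cm^{1-1/d}$ on $[2,\infty)$, and so
\begin{equation}\label{3.3}
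m(s)\ge cs^d\qquad\text{for all $s\ge3$.}
\end{equation}

Assume that $T\ge4$ and $w(T,\cdot)\le1-\eps$. For $r\ge1$, each translate $\omega$ of $\omega_r$ satisfies $|\nabla\cdot(A\nabla\omega)-V\cdot\nabla\omega|\le\frac{C_2}r\omega$, with some $C_2\ge1$. Testing the equation with $\omega$ and using $f'\ge0$, we find that $\partial_s(\omega_r*w)\ge-\frac{C_2}r$. So for $s\in[1,T-1]$ and $r:=\frac{2C_2}\eps(T-s)$ we have
\[
\omega_r*w(s,\cdot)\le\omega_r*w(T,\cdot)+\frac\eps2\le1-\frac\eps2 .
\]
Then \eqref{3.2} yields $(\ln m)'(s+1)\ge\frac{c\eps^2}{T-s}$. Integrating over $s\in[\frac T2,T-1]$ and using \eqref{3.3}, we obtain
\[
m(T)\ge\left(\tfrac T2\right)^{c\eps^2}m\left(\tfrac T2+1\right)\ge c\left(\tfrac T2\right)^{d+c\eps^2}.
\]
For large $T$ this contradicts \eqref{3.1}.

{\it Step 3.} Now let $\eta\le\frac12e^{-\Lambda}$ be arbitrary. As long as $w\le\frac12$, we have $m'\ge\beta m$ and hence $\eta|B_1|e^{\beta s}\le C(1+s)^d$. So there is a first time $s_1\le\frac{|\ln\eta|}{\beta'}+C$ at which $w(s_1,y_1)=\frac12$ for some $y_1$. We also have $s_1\ge1$ because $w\le\eta e^{\Lambda s}$. By \eqref{2.1}, $w(s_1+1,\cdot)\ge\frac{\mu_1}2\chi_{B_1(y_1)}$. The lemma now follows from the comparison principle and Step 2, applied with initial time $s_1+1$ and with $\frac{\mu_1}2$ in place of $\eta$.
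\end{proof}

\begin{proof}[Proof of Theorem \ref{T.1.5}(i,ii)]
Let $K:=c_0+1$ and pick $\beta'\in(0,\beta)$ with $\frac d{\beta'}<\frac{d+\delta}\beta$. As before, it suffices to prove both estimates with any $\eps\in(0,\frac12)$ in place of $\phi(t)$, for all large $t$.

(i) We may assume that the infimum is at least $\eps$. Then Lemma \ref{L.2.1} gives $u(t-r,\cdot)\ge\eta:=\eps e^{-\ell(t)}$ on $B_{Kr}(x)$, so $u(t,x)\ge h_\eta(r)-e^{1-r}$ by \eqref{2.4}. Since $f_0(h)\ge\beta'h$ for small $h$, we have $h_\eta(r)\ge1-\frac\eps2$ when $r\ge\frac1{\beta'}\ell(t)+C_\eps$. Hence $u(t,x)\ge1-\eps$ if $t$ is large.

(ii) We may assume that $u(t,x)\ge\eps$. For large $t$, Lemma \ref{L.2.1} and \eqref{2.1} yield $n$ such that $u_n'(t+1,\cdot)\ge\eta\chi_{B_1(x)}$, with $\eta:=c\eps t^{-d}$. Let $w\le u_n'$ be the solution from Lemma \ref{L.3.1} with $t_0=t+1$. If $t$ is large and $s\ge\frac{d+\delta}\beta\ln t$, that lemma gives $y$ with $w(t+s,y)\ge1-\eps$. Finally, \eqref{2.3} shows that $|y-x|\le c_0(s-1)+3\le Ks$.
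\end{proof}

\section{Optimality of the Time Shifts}\label{S4}

In the first example, the initial datum is chosen so that about $t^d$ cubes contribute equally to the value $u(t,0)$.

\begin{proof}[Proof of Theorem \ref{T.1.4}(i)]
Fix $\eps>0$ such that $(d+1)\eps^2\le\frac12$ and $(1+\frac{\eps^2}4+\frac{K\eps}2)(d-\delta)\le d-\frac\delta2$. For $T\ge1$ and $\eta\in(0,1)$, let $u$ and $v$ solve \eqref{1.1} and \eqref{1.5}, respectively, with the initial datum
\[
u_0(z):=\eta\,T^{-d/2}e^{-T+|z|^2/4T}\chi_{B_{\eps T}(0)}(z).
\]
For $s\ge0$ and $|z|\le\eps T$ we have $\frac{|z|^2}{4T}-\frac{|y-z|^2}{4(T+s)}\le\frac{\eps^2s}4+\frac{\eps|y|}2$. Since $g(u)\le u$, the heat kernel formula yields
\[
u_n'(T+s,y)\le T^{-d}e^{s+\eps^2s/4+\eps|y|/2}.
\]
This is at most $T^{-\delta/2}$ when $s\le(d-\delta)\ln T$ and $|y|\le Ks$.

It remains to bound $u(T,0)$ from below. We have $v(T,0)=c_1\eta$ with $c_1:=(4\pi)^{-d/2}|B_\eps|$, and we claim that
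\begin{equation}\label{4.1}
v(T-s,y)\le C\eta\,e^{-(1-\eps^2/2)s+\eps|y|/2}\qquad\text{for all $s\in[0,T]$.}
\end{equation}
For $s\le\frac T2$, this follows from the heat kernel formula because $\frac{|z|^2}{4T}-\frac{|y-z|^2}{4(T-s)}\le\frac{\eps|y|}2$ when $|z|\le\eps T$. For $s\ge\frac T2$, it follows from $v(T-s,\cdot)\le e^{T-s}\|u_0\|_{L^\infty}\le\eta e^{-s+\eps^2T/4}$.

Now $g(u)\ge u-u^2\ge u-v^2$ and $(e^{s\Delta}e^{\eps|\cdot|})(0)\le2^de^{d\eps^2s}$. Duhamel's formula and \eqref{4.1} therefore give
\[
u(T,0)\ge c_1\eta-C\eta^2\int_0^Te^{-(1-(d+1)\eps^2)s}\,ds\ge c_1\eta-2C\eta^2 .
\]
Here $c_1$ and $C$ do not depend on $T$ or $\eta$, so it suffices to fix a small $\eta$ and let $\theta:=\frac12c_1\eta$.
\end{proof}

In the second example, the solution in a moving patch neither grows nor decays under the linear dynamic. The loss due to the non-linearity then accumulates as in \eqref{1.6}.

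\begin{proof}[Proof of Theorem \ref{T.1.4}(ii)]
Extend $\psi$ by $\psi(\frac12)$ to $[\frac12,1]$, and let $L\ge1$ be a Lipschitz constant of $u\psi(u)$. For a small $\eps>0$ to be fixed later, let
\[
\bar c:=\eps^{-1}+\eps,\qquad \nu:=\tfrac12(\eps^{-1}-\eps),\qquad \gamma:=\frac\eps\nu,\qquad y:=x-\bar ct .
\]
We assume that $\nu^2\ge2L$ and $\gamma\le1$. Define
\[
a(t,x):=1+2\nu^2\sech^2(\nu y),\qquad f(t,x,u):=\min\{(a-\psi(u))u,\ a(1-u)\}.
\]
Then $f=(a-\psi(u))u$ for $u\le\frac12$, and $f$ is a KPP reaction with modulus $\psi$. We have $\kappa\ge1$ by \eqref{1.9}. Also $\kappa\le1$, because $a\to1$ as $x\to\infty$, locally uniformly in $t$.

Consider the decreasing function
\[
\Phi(y):=e^{-\bar cy/2}\sech(\nu y)=\frac2{e^{y/\eps}+e^{\eps y}},
\]
which satisfies $\Phi(y)\le2e^{\eps|y|}$ for all $y$, and $\Phi(y)\ge e^{\eps|y|}$ for $y\le0$. Since $\frac14\bar c^{\,2}-\nu^2=1$, any function $U(t,x)=\Phi(y)z(t,y)$ satisfies
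\[
U_t-U_{xx}-aU=\Phi\,(z_t-\calM z),\qquad\text{where}\quad\calM z:=z_{yy}-2\nu\tanh(\nu y)z_y .
\]
Moreover, $\calM e^{\pm\nu y}=\nu^2(2\sech(\nu y)-e^{\pm\nu y})$. Hence both $Q=e^{\nu y}$ and $Q=\cosh(\nu y)$ satisfy
\begin{equation}\label{4.2}
\calM Q\le\nu^2(2-Q).
\end{equation}

{\it Step 1: lower bound on $u_{-1}'$.} Let $Q:=\cosh(\nu y)$ and $z:=t^{-\gamma}\big(1-\frac{\gamma Q}{2\nu^2t}\big)$ for $t\ge1$. By \eqref{4.2},
\[
z_t-\calM z\le\frac{\gamma Q}{2\nu^2}\,t^{-\gamma-1}\left(\frac{\gamma+1}t-\nu^2\right)\le0 .
\]
Where $z>0$, we have $\Phi\le2(2Q)^\gamma\le Ct^\gamma$. So for small $\eta>0$, the function $\eta\Phi z_+$ is at most $\frac12$, and is a subsolution to \eqref{1.1} with reaction $f'$. It has compact support at $t=1$, while $u_{-1}'(1,\cdot)$ is continuous and positive. After decreasing $\eta$, we thus have $u_{-1}'\ge\eta\Phi z_+$ for all $t\ge1$. At $y=-\nu^{-1}\ln t$ we have $Q\le t$ and $\Phi\ge t^\gamma$, so
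\begin{equation}\label{4.3}
u_{-1}'\big(t,\ \bar ct-\nu^{-1}\ln t\big)\ge\frac\eta2\qquad\text{for all $t\ge1$.}
\end{equation}

{\it Step 2: upper bound on $u$.} Now let $Q:=e^{\nu y}$, $y_*:=\nu^{-1}\ln\frac8\eps$, and $p:=\Phi(y_*)\in(0,1)$. Define
\[
m(t):=p^{-1}e^{-\ell(t/(1+\eps))},\qquad k(t):=\frac\eps{2\nu^2}|m'(t)|,\qquad z:=m+kQ .
\]
Then $(1+\eps)m'=-\psi(pm)m$. This implies that $k\le m$ and $|k'|\le Lk\le\frac{\nu^2}2k$. By \eqref{4.2},
\[
z_t-\calM z\ge m'+\nu^2k\left(\frac Q2-2\right)=-|m'|\left(1+\eps-\frac{\eps Q}4\right).
\]
For $y\ge y_*$, the right-hand side is non-negative. For $y\le y_*$ we have $U:=\Phi z\ge pm$, so the right-hand side is at least $-\psi(pm)m\ge-\psi(U)z$ wherever $U\le1$. Since $f(t,x,u)\le(a-\psi(u))u$ for all $u\in[0,1]$, it follows that $\min\{U,1\}$ is a supersolution to \eqref{1.1}. Also, $U(0,\cdot)\ge m(0)\ge\frac12$ on $(-\infty,0]$, so $u\le U$. Concavity of $\ell$ gives $\ell(\frac t{1+\eps})\ge\frac{\ell(t)}{1+\eps}$, and therefore
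\begin{equation}\label{4.4}
u(t,x)\le\frac4p\exp\left(\eps|y|-\frac{\ell(t)}{1+\eps}\right)\qquad\text{when $y\le0$.}
\end{equation}

{\it Step 3: conclusion.} Let $t$ be large, let $0\le r\le(1-\delta)\ell(t)$, and let $x:=\bar c(t-r)-\nu^{-1}\ln(t-r)$. Then $u_{-1}'(t-r,x)\ge\frac\eta2$ by \eqref{4.3}. At $(t,x)$ we have $y\le0$ and $\eps|y|\le(1+\eps^2)r+\gamma\ln t$. The lower bound on $\psi$ gives $(e^{\alpha\ell})'\ge\alpha$ at large times, so $\ln t\le\alpha\ell(t)+C$. Hence \eqref{4.4} yields
\[
u(t,x)\le C\exp\left(\Big[(1+\eps^2)(1-\delta)+\alpha\gamma-\frac1{1+\eps}\Big]\ell(t)\right).
\]
The bracket converges to $-\delta$ as $\eps\to0$, and we fix $\eps$ for which it is negative. Then the right-hand side converges to $0$ as $t\to\infty$, and the claim holds with $\theta:=\frac\eta4$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aro} D.G. Aronson, {\it Non-negative solutions of linear parabolic equations}, Ann. Scuola Norm. Sup. Pisa {\bf 22} (1968), 607--694.

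\bibitem{AW} D.G. Aronson and H.F. Weinberger, {\it Multidimensional nonlinear diffusion arising in population genetics}, Adv. in Math. {\bf 30} (1978), 33--76.

\bibitem{BHN} H. Berestycki, F. Hamel, and G. Nadin, {\it Asymptotic spreading in heterogeneous diffusive excitable media}, J. Funct. Anal. {\bf 255} (2008), 2146--2189.

\bibitem{BN} H. Berestycki and G. Nadin, {\it Asymptotic spreading for general heterogeneous Fisher-KPP type equations}, Mem. Amer. Math. Soc. {\bf 280} (2022), no. 1381.

\bibitem{BH} E. Bouin and C. Henderson, {\it The Bramson delay in a Fisher-KPP equation with log-singular non-linearity}, arXiv:2009.00698.

\bibitem{Bra} M. Bramson, {\it Convergence of solutions of the Kolmogorov equation to travelling waves}, Mem. Amer. Math. Soc. {\bf 44} (1983), no. 285.

\bibitem{BIN} D. Burago, S. Ivanov, and A. Novikov, {\it A survival guide for feeble fish}, St. Petersburg Math. J. {\bf 29} (2018).

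\bibitem{CKOR} P. Constantin, A. Kiselev, A. Oberman, and L. Ryzhik, {\it Bulk burning rate in passive-reactive diffusion}, Arch. Ration. Mech. Anal. {\bf 154} (2000), 53--91.

\bibitem{Fis} R.A. Fisher, {\it The wave of advance of advantageous genes}, Ann. Eugenics {\bf 7} (1937), 355--369.

\bibitem{Gar} J. G\"artner, {\it Location of wave fronts for the multidimensional KPP equation and Brownian first exit densities}, Math. Nachr. {\bf 105} (1982), 317--351.

\bibitem{GGM} T. Giletti, L. Girardin, and H. Matano, {\it Spreading properties of the Fisher--KPP equation when the intrinsic growth rate is maximal in a moving patch of bounded size}, arXiv:2407.21549.

\bibitem{HR} F. Hamel and L. Rossi, {\it Spreading, flattening and logarithmic lag for reaction-diffusion equations in $\bbR^N$: old and new results}, arXiv:2307.03555.

\bibitem{HS} M. Holzer and A. Scheel, {\it Accelerated fronts in a two-stage invasion process}, SIAM J. Math. Anal. {\bf 46} (2014), 397--427.

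\bibitem{KPP} A.N. Kolmogorov, I.G. Petrovskii, and N.S. Piskunov, {\it \'Etude de l'\'equation de la diffusion avec croissance de la quantit\'e de mati\`ere et son application \`a un probl\`eme biologique}, Bull. Moskov. Gos. Univ. Mat. Mekh. {\bf 1} (1937), 1--25.

\bibitem{KS} N.V. Krylov and M.V. Safonov, {\it A certain property of solutions of parabolic equations with measurable coefficients}, Izv. Akad. Nauk SSSR Ser. Mat. {\bf 44} (1980), 161--175.

\bibitem{Lie} G.M. Lieberman, {\it Second Order Parabolic Differential Equations}, World Scientific, River Edge, NJ, 1996.

\bibitem{Uch} K. Uchiyama, {\it The behavior of solutions of some non-linear diffusion equations for large time}, J. Math. Kyoto Univ. {\bf 18} (1978), 453--508.

\bibitem{ZZ} Y.P. Zhang and A. Zlato\v s, {\it Homogenization for space-time-dependent KPP reaction-diffusion equations and G-equations}, arXiv:2202.08254.

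\bibitem{Zla} A. Zlato\v s, {\it Virtual linearity for KPP reaction-diffusion equations}, arXiv:2202.07743.

\bibitem{Zla2} A. Zlato\v s, {\it Homogenization for time-periodic KPP reactions}, arXiv:2203.15962.

\end{thebibliography}

\end{document}
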